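# Sharp dimension dependence of the discrepancy over convex sets and of the log-concave MLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how the uniform law of large numbers over convex sets depends on the dimension $d\ge4$. For every log-concave law on $\mathbb R^d$, and for heavy-tailed $s$-concave laws with $s\ge-1/(d+1)$, the expected discrepancy of $n$ observations is at most $Cd\,n^{-2/(d+1)}$. This proves a conjecture of Kur, Dagan and Rakhlin. For the cube, the Gaussian law and all other log-concave product laws the order is $\min\{1,\sqrt d\,n^{-2/(d+1)}\}$, and no deterministic point set does better. We also show that the worst-case squared Hellinger risk of the log-concave maximum likelihood estimator has order $\min\{1,d\,n^{-2/(d+1)}\}$.

## 1. Introduction and overview

### 1.1 Preliminary definitions and notation

Let $\mathcal K$ be the class of Borel convex subsets of $\mathbb R^d$, and let $P$ be a law with density $f$. The *discrepancy* of $n$ points with empirical measure $\mathbb P_n$ is
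$$\sup_{K\in\mathcal K}|\mathbb P_n(K)-P(K)|.$$
We write $D_n(P)$ for its value at an i.i.d. sample from $P$, and $D_n^*(P)$ for its infimum over all choices of $n$ points. For the uniform law on the cube it is known as the isotropic discrepancy.

For $s<0$, a density is *$s$-concave* if $f^s$ is convex. Let $\mathcal P_d$ be the set of laws with a $(-1/(d+1))$-concave density. It contains all log-concave laws and all multivariate $t$ laws with at least one degree of freedom. A *log-concave product law* is an invertible affine image of a product of $d$ log-concave laws on $\mathbb R$.

A bracket $[L,U]$ consists of the sets between $L$ and $U$, and its size is $P(U\setminus L)$. Let $N_{[\,]}(\epsilon,\mathcal A,P)$ be the least number of brackets of size at most $\epsilon$ that cover $\mathcal A$. Volume is $|\cdot|$, the unit ball is $B$, and $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. Throughout,
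$$m=\frac{d-1}2,\qquad \gamma=\frac2{d+1},\qquad\text{so that}\quad \gamma m=1-\gamma .$$
The letters $c,C$ denote positive **absolute** constants, which may change from line to line. We suppress routine measurability questions.

### 1.2 Motivation

Convex sets have infinite VC dimension, so the sample size needed for uniform convergence depends on the geometry of $P$. It governs the error of integration over convex regions, and of estimators whose level sets are convex.

A bound $C(d)n^{-\gamma}$ with unspecified $C(d)$ says little about this sample size. Accuracy $\epsilon$ then calls for $(C(d)/\epsilon)^{(d+1)/2}$ observations, so an extra factor $\sqrt d$ in $C(d)$ multiplies the sample size by $d^{(d+1)/4}$.

### 1.3 Review of earlier work

**Fixed dimension.** Schmidt [17] proved $D_n^*\ge c(d)n^{-\gamma}$ for the cube. For random points and $d\ge4$, Stute [19] matched this up to a logarithm. Kur, Dagan and Rakhlin [15] proved $\mathbb ED_n(P)\le C(d)n^{-\gamma}$ for log-concave $P$; see also Han [9]. These upper bounds rest on the entropy estimate of Bronshtein [3].

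**Growing dimension.** For the uniform law on a ball, [15] identified the order $d\,n^{-\gamma}$. In the remark following their general bound, they conjectured that this is the worst case over all log-concave laws. The explicit bounds of [4, 6] use polytopal approximation and lose logarithms and powers of $\epsilon$. For the cube, exponential lower bounds go back to the argument of Elekes [8]; see [10] for the related problem of integrating convex functions. We know of no earlier determination of the dimension dependence for the cube or the Gaussian law.

**Maximum likelihood.** Doss and Wellner [7] obtained the squared Hellinger rate $n^{-4/5}$ on the line, and Kim and Samworth [11] treated $d\le3$. For $d\ge4$, Carpenter et al. [4] obtained the exponent $2/(d+3)$. The bound $C(d)n^{-\gamma}\log n$ is in [15], where the logarithm is conjectured to be unnecessary; see also [9].

### 1.4 What is done here

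We use the method of Doss and Wellner [7]. They cut the range of a concave-transformed function into dyadic levels and bracket each level set. The accuracy varies from piece to piece, so that both the errors and the entropies are summable. Heavy tails and the absence of a Lipschitz bound then cost only a constant. The allocation step goes back to [21, Corollary 2.7.4].

We apply this method to the underlying measure and follow the dependence on $d$. A law is split into pieces that we call *windows*. Inside each window a convex set is bracketed between two homothetic bodies, using a theorem of Naszódi, Nazarov and Ryabogin [16].

Dyadic levels of the density give windows in which a homothety of ratio $1+\delta$ moves mass of order $d\delta$. For a product law, slicing each marginal distribution function gives windows in which it moves only $\sqrt d\,\delta$. Both estimates lead to sharp bounds.

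Section 2 collects basic facts. Section 3 states the main results, and Section 4 gives the general entropy bound behind them. Section 5 lists further problems. The proofs are in Sections 6 and 7.

## 2. Level sets and the MLE: basic properties

Discrepancy, bracketing numbers and Hellinger risk are affine invariant, so we may rescale freely.

**Lemma 2.1.** *Let $d\ge2$ and $P\in\mathcal P_d$. Its density $f$ is bounded. Rescale so that $\sup f=1$, and for $j\ge1$ put*
$$\Omega_j=\overline{\{f>2^{-j}\}},\qquad S_j=\{2^{-j}<f\le2^{1-j}\},\qquad p_j=2^{1-j}|\Omega_j|.$$
*Then $\sum_jp_j\le4$, and there is an integer $J$ with $d^3\le J\le Cd^3$ such that $\sum_{j>J}j^2p_j^{1/3}\le1$.*

For $n\ge d+1$, the log-concave MLE $\hat f_n$ exists almost surely, is affine equivariant, and is supported on the convex hull of the sample [5]. If $f$ is log-concave, concavity of the logarithm gives $\mathbb P_n\log\{(\hat f_n+f)/(2f)\}\ge0$. This yields the standard inequality [20, Lemmas 4.1 and 4.2]
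$$H^2(\hat f_n,f)\le C\,(\mathbb P_n-P)\log(1+\hat f_n/f).\tag{2.1}$$

## 3. Main results: log-concave and $s$-concave laws

**Theorem 3.1.** *Let $d\ge2$ and $\epsilon>0$.*

1. *If $P\in\mathcal P_d$, then $\log N_{[\,]}(\epsilon,\mathcal K,P)\le(Cd/\epsilon)^{(d-1)/2}$.*
2. *If $P$ is a log-concave product law, then $\log N_{[\,]}(\epsilon,\mathcal K,P)\le(C\sqrt d/\epsilon)^{(d-1)/2}$.*

These entropy bounds give the upper bounds in the next theorem. Its lower bounds show that the factors $d$ and $\sqrt d$ cannot be reduced.

**Theorem 3.2.** *Let $d\ge4$ and $n\ge1$.*

1. *If $P\in\mathcal P_d$, then $\mathbb ED_n(P)\le Cd\,n^{-\gamma}$.*
2. *If $P$ is a log-concave product law, then $\mathbb ED_n(P)\le C\sqrt d\,n^{-\gamma}$.*
3. *If $P$ is uniform on a ball, then $D_n^*(P)\ge c\min\{1,d\,n^{-\gamma}\}$.*
4. *If $P$ is log-concave, then $D_n^*(P)\ge c\min\{1,\sqrt d\,n^{-\gamma}\}$.*

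Parts 1 and 3 prove the conjecture of [15]. Parts 2 and 4 show that product laws are, up to constants, the easiest log-concave laws. Part 4 uses the slicing and thin-shell theorems [12, 13] for general $P$, but is elementary for product laws. Nothing else in the paper depends on those two theorems.

**Corollary 3.1.** *Let $d\ge4$ and $\epsilon\le c$. The least number of points in $[0,1]^d$ with isotropic discrepancy at most $\epsilon$ lies between $(c\sqrt d/\epsilon)^{(d+1)/2}$ and $(C\sqrt d/\epsilon)^{(d+1)/2}$. The same holds for the Gaussian law.*

**Theorem 3.3.** *For $d\ge4$ and $n\ge d+1$,*
$$c\min\{1,d\,n^{-\gamma}\}\le\sup_{f\ \text{log-concave}}\mathbb E_fH^2(\hat f_n,f)\le C\min\{1,d\,n^{-\gamma}\}.$$

## 4. Main results: general mixtures

We begin with a purely geometric statement.

**Proposition 4.1.** *Let $d\ge2$, let $\Omega$ be a convex body, and let $\delta,\theta\in(0,1)$. The convex subsets of $\Omega$ can be covered by at most*
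$$\exp\{C^d(\delta^{-m}+\log(1/\theta))\}$$
*brackets, each of one of the following kinds:*

- *(a) $[\emptyset,U]$ with $|U|\le\theta|\Omega|$;*
- *(b) $[z+\operatorname{int}Q,\ z+(1+\delta)Q]$, where $Q\ni0$ is a convex body and $z+Q\subset\Omega$.*

**Definition 4.1.** Let $\sigma,b\ge1$. A probability measure $\mu$ on a convex body $\Omega$ is a *$(\sigma,b)$-window* if its density is at most $b^d/|\Omega|$ and
$$\mu\big((z+(1+\delta)Q)\setminus(z+Q)\big)\le\sigma\delta$$
whenever $0<\delta\le1/\sigma$, $Q\ni0$ is a convex body, and $z+Q\subset\Omega$.

**Example 4.1.** The uniform law on any convex body is a $(2d,1)$-window, since $(1+\delta)^d-1\le2d\delta$ for $\delta\le1/d$.

**Example 4.2.** Let $q(x)=\prod_iq_i(x_i)$. Suppose each $q_i$ is a Lipschitz density on $\mathbb R$ that vanishes outside an interval $I_i$ and satisfies
$$q_i\le C/|I_i|,\qquad\int(q_i')^2/q_i\le C/|I_i|^2.\tag{4.1}$$
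Then $q$ defines a $(C\sqrt d,C)$-window $\mu$ on $\prod_iI_i$.

To see this, let $X\sim\mu$ and $z\in\prod_iI_i$. The variables $\xi_i=1+(X_i-z_i)q_i'(X_i)/q_i(X_i)$ are independent and centered, and $\mathbb E\xi_i^2\le C$. Hence, for $r\ge1$,
$$\frac{d}{dr}\mu(z+rQ)=\frac1r\int_{z+rQ}\operatorname{div}\big((x-z)q(x)\big)\,dx\le\mathbb E\Big|\sum_i\xi_i\Big|\le C\sqrt d .$$

**Theorem 4.1.** *Let $d\ge2$. Suppose $P\le\sum_jp_j\mu_j$, where each $\mu_j$ is a $(\sigma,b)$-window and $T=\sum_jp_j^{1-\gamma}<\infty$. Then for all $\epsilon>0$,*
$$\log N_{[\,]}(\epsilon,\mathcal K,P)\le T\,(C_b\,\sigma T/\epsilon)^m,$$
*where $C_b$ depends only on $b$.*

Since $1-\gamma$ is within $2/d$ of one, even exponentially many windows keep $T$ bounded. This is why slicing does not affect the dependence on $d$.

## 5. Summary and further problems

For $d\ge4$, the discrepancy of a log-concave law lies between the orders $\min\{1,\sqrt d\,n^{-\gamma}\}$ and $\min\{1,d\,n^{-\gamma}\}$, and both are attained. Dimensions $d\le3$ behave differently, because the chaining sum in Lemma 7.1 is no longer dominated by its finest scale. We do not treat them.

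### 5.1 Individual laws

We do not determine the order for every log-concave law. It would be interesting to find a geometric quantity that interpolates between products and balls.

### 5.2 Constants

Our constants do not match. We do not know whether the ball is extremal up to a factor $1+o(1)$ as $d\to\infty$.

### 5.3 Other estimators

The minimax lower bound of [15] is $cn^{-\gamma}$. For $n\ge d^{(d+1)/2}$, Theorem 3.3 places the risk of the MLE a factor of order $d$ above it. Our lower bound applies to every estimator supported on the convex hull of the sample, and says nothing about other estimators.

## 6. Main results: proofs

**Proof of Lemma 2.1.** Put $G=f^{-1/(d+1)}$, which is convex. Fix a set $V$ of positive volume on which $G\le a$. If $G(x_0)\le t\le a$, then $G\le2t$ on $x_0+(t/a)(V-x_0)$. Hence $1\ge(2t)^{-d-1}(t/a)^d|V|$. This bounds $t$ from below, so $f$ is bounded.

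Now let $\sup f=1$. Since $\sum_{j:\,2^{-j}<f}2^{1-j}\le4f$, integration gives $\sum_jp_j\le4$.

Choose $x_0$ with $G(x_0)\le1+1/(4d+4)$, and put $\lambda=2^{-j/(d+1)}/(4d+4)$. On $x_0+\lambda(\{f>2^{-j}\}-x_0)$, convexity gives
$$G\le1+1/(2d+2)<2^{1/(d+1)}.$$
So this set lies in $\Omega_1$, whose volume is at most $2$. It follows that
$$p_j\le4(4d+4)^d\,2^{-j/(d+1)}.$$
For $j>Cd^3$ the right side is at most $2^{-j/(2d+2)}$. The last assertion follows on taking $J=\lceil Cd^3\rceil$ with $C$ large. ∎

**Proof of Theorem 4.1.** First consider one window $\mu$ on $\Omega$. For $\epsilon<1$, apply Proposition 4.1 with $\delta=\epsilon/\sigma$ and $\theta=\epsilon b^{-d}$. Both kinds of bracket have $\mu$-size at most $\epsilon$. Since $d\le4m$ and $\log(1/\epsilon)\le2\delta^{-m}$,
$$\log N_{[\,]}(\epsilon,\mathcal K,\mu)\le(C_b\sigma/\epsilon)^m.\tag{6.1}$$
For $\epsilon\ge1$ a single bracket suffices, so (6.1) holds for all $\epsilon>0$.

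Let $\Omega_j$ be the body carrying $\mu_j$, and give it the accuracy $\epsilon_j=\epsilon p_j^{-\gamma}/T$. Only finitely many $\epsilon_j$ are below one. For $K\in\mathcal K$, choose brackets $L_j\subset K\cap\Omega_j\subset U_j$ of $\mu_j$-size at most $\epsilon_j$, and put
$$L=\bigcup_jL_j,\qquad U=\mathbb R^d\setminus\bigcup_j(\Omega_j\setminus U_j).$$
Then $L\subset K\subset U$ and $(U\setminus L)\cap\Omega_j\subset U_j\setminus L_j$. Hence $P(U\setminus L)\le\sum_jp_j\epsilon_j=\epsilon$. The logarithm of the number of pairs $(L,U)$ is at most
$$\sum_j(C_b\sigma/\epsilon_j)^m=(C_b\sigma T/\epsilon)^m\sum_jp_j^{\gamma m}=T(C_b\sigma T/\epsilon)^m.\qquad∎$$

**Proof of Theorem 3.1.** *Part 1.* In the notation of Lemma 2.1, $P\le\sum_jp_j\mu_j$ with $\mu_j$ uniform on $\Omega_j$. Since $1-\gamma\ge1/3$, Hölder's inequality gives $T\le4J^\gamma+1\le C$. Apply Example 4.1 and Theorem 4.1.

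*Part 2.* Let $g$ be a log-concave density on $\mathbb R$ with distribution function $F$. On the interior of its support put $\lambda=\log\{F/(1-F)\}$, so that $\lambda'=g/\{F(1-F)\}$.

If $(\log g)'(x)=\beta>0$, then $g(y)\le g(x)e^{\beta(y-x)}$ for all $y$, and so $F(x)\le g(x)/\beta$. The case $\beta<0$ is symmetric. Therefore
$$|(\log g)'|\le\lambda'\quad\text{almost everywhere.}\tag{6.2}$$

For $k\in\mathbb Z$ define
$$I_k=\{|\lambda-k|\le1\},\qquad\chi_k=\cos^2\{\pi(\lambda-k)/2\}\,1_{I_k},\qquad w_k=\int\chi_kg,\qquad q_k=\chi_kg/w_k.$$
Since $\sum_k\chi_k=1$, we have $g=\sum_kw_kq_k$.

On $I_k$, both $g$ and $F(1-F)$ vary by a factor of at most $e^2$; for $g$ this is (6.2). Consequently $\lambda'\le C/|I_k|$ on $I_k$. Changing variables from $x$ to $\lambda$ shows that $w_k$ is comparable to $e^{-|k|}$, and hence to $F(1-F)$ on $I_k$. Thus $g/w_k\le C/|I_k|$ there. Moreover, (6.2) gives
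$$(q_k')^2/q_k\le C(\lambda')^2g/w_k\le C/|I_k|^3 .$$
So $q_k$ is Lipschitz and satisfies (4.1).

Decompose each factor of $P$ in this way. By Example 4.2, $P$ becomes a mixture of $(C\sqrt d,C)$-windows with product weights. From $e^x\le1+xe^x$ and $w_k\le Ce^{-|k|}$ we get
$$\sum_kw_k^{1-\gamma}\le1+\gamma\sum_kw_k^{1-\gamma}\log(1/w_k)\le1+C\gamma .$$
Hence $T\le(1+C\gamma)^d\le C$, and Theorem 4.1 applies. ∎

**Proof of Theorem 3.2.** Parts 1 and 2 follow from Theorem 3.1 and Lemma 7.1, with $a=1$ and $A=Cd$ or $A=C\sqrt d$.

For part 3, take the ball $\sqrt d\,B$, on which the uniform density is at most one. Apply Lemma 7.2 with $r^2=d$ and $t=cd\,n^{-\gamma}$. The shell has probability
$$1-(1-cn^{-\gamma})^{d/2}\ge c'\min\{1,d\,n^{-\gamma}\}.$$

For part 4, normalize $X\sim P$ to have mean zero and identity covariance. We use the bounds
$$\sup f\le C^d,\qquad\operatorname{Var}(|X|^2)\le Cd .$$
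For log-concave laws these are the theorems of Klartag and Lehec [12, 13]. For product laws they follow from the one-dimensional case.

The first bound gives $P(|X|^2\le c_1d)\le1/4$ for a small $c_1$. With the second bound and Chebyshev's inequality, some interval of length $C\sqrt d$ inside $[c_1d,\infty)$ contains $|X|^2$ with probability at least $1/2$. Cover it, starting from its left end, by intervals of length $t=cd\,n^{-\gamma}$. One of them has probability at least $c'\min\{1,t/\sqrt d\}$. Apply Lemma 7.2 to the corresponding shell. ∎

Corollary 3.1 follows from parts 2 and 4, because $D_n^*\le\mathbb ED_n$.

**Proof of Theorem 3.3.** For the lower bound, let $P$ be uniform on $\sqrt d\,B$, and let $S$ be the shell used in part 3 above. By Lemma 7.2, the convex hull of the sample misses an expected mass of at least $3P(S)/4$. The estimator vanishes there, so $\mathbb EH^2(\hat f_n,f)\ge3P(S)/4$.

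For the upper bound we may assume that $d\,n^{-\gamma}$ is below a small absolute constant. In particular $n\ge d^{(d+1)/2}$. Use the normalization and notation of Lemma 2.1.

The reduction of the likelihood to level sets goes back to [4, 18]. Here the relevant range of log-densities has length at least of order $d$. To avoid paying for it, we make the error on each level set proportional to the volume of that set.

**Step 1: errors proportional to volume.** For $K\in\mathcal K$ put $w_j(K)=2^{1-j}|K\cap\Omega_j|$. Then $P(K\cap S_j)\le w_j(K)\le p_j\le4$. Define
$$Z_j(w)=\sup\{|(\mathbb P_n-P)(K\cap S_j)|:\ K\in\mathcal K,\ w_j(K)\le w\}.$$
We claim that, with $\alpha=Cd\,n^{-\gamma}$,
$$\mathbb EZ_j(p_j)\le\alpha p_j^{1-\gamma},\qquad\qquad\mathbb EZ_j(w)\le\alpha w\quad\text{for }2^{-d}\le w\le4.\tag{6.3}$$

On $S_j$, the measure $P$ is at most $p_j$ times the uniform law on $\Omega_j$. The first bound therefore follows from (6.1) and Lemma 7.1 with $a=p_j$ and $A=Cdp_j$.

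For the second, let $\epsilon\le w$. Apply Proposition 4.1 to $\Omega_j$ with $\delta=\epsilon/(2dw)$ and $\theta=\epsilon/8$, and intersect the brackets with $S_j$. A bracket of kind (a) has $P$-size at most $\theta p_j\le\epsilon$. A bracket of kind (b) that contains $K\cap\Omega_j$ has $P$-size at most $2d\delta\,w_j(K)\le\epsilon$.

Since $\log(1/\theta)\le Cd+\log(1/\delta)$, the entropy is at most $(A/\epsilon)^m$ with $A=Cdw$. Also $w^{-\gamma}\le4$, so
$$A^{1-\gamma}n^{-\gamma}\le Cd\,n^{-\gamma}w\le w .$$
Lemma 7.1 with $a=w$ now gives the claim.

For $j>J$ put $R_j=Z_j(p_j)$. For $j\le J$ put
$$R_j=Z_j(2^{-d})+\sum_{i=-2}^d\big(Z_j(2^{-i})-\alpha2^{-i}\big)_+ .$$
Then for all $j$ and all $K\in\mathcal K$,
$$|(\mathbb P_n-P)(K\cap S_j)|\le2\alpha w_j(K)+R_j.\tag{6.4}$$

Changing one observation changes $Z_j(w)$ by at most $1/n$, so its variance is at most $1/n$ by the Efron–Stein inequality. By (6.3), $\mathbb ER_j\le\alpha2^{-d}+(d+3)n^{-1/2}$ for $j\le J$. With Lemma 2.1 this gives
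$$\sum_j(j+J)\,\mathbb ER_j\le2J^2\{\alpha2^{-d}+(d+3)n^{-1/2}\}+2\alpha\le C\alpha.\tag{6.5}$$
The last step uses $J\le Cd^3$ and $n^{1/2-\gamma}\ge n^{1/10}\ge d^{(d+1)/20}$.

**Step 2: the height of the estimator.** Lemma 2.1 gives $P(\log f)^2\le J^2+1$. Consider the event
$$E=\{D_n(P)\le1/4\}\cap\{\mathbb P_n\log f\ge-J-2\}.$$
By Theorem 3.2 and the Markov and Chebyshev inequalities, $E$ fails with probability at most $C\alpha+(J^2+1)/n\le C\alpha$.

Let $M=\max\hat f_n$. We show that $\log M\le CJ$ on $E$. We may suppose $\log M\ge J+2$. Then
$$\mathbb P_n\log\hat f_n\ge\mathbb P_n\log f\ge-\log M .$$
So the convex set $K=\{\hat f_n\ge M^{-3}\}$ contains at least half of the sample, and $|K|\ge P(K)\ge1/4$.

By log-concavity, $K$ lies in the dilate of $\{\hat f_n\ge M/e\}$ about a mode, with ratio $4\log M$. Hence $|K|\le e(4\log M)^d/M$. These two bounds force $\log M\le Cd^2\le CJ$.

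**Step 3: summing the levels.** Let $g$ be a log-concave density bounded by $M$. On $S_j$,
$$\log(1+g/f)=\int_0^M\!\int_{2^{-j}}^\infty\frac{1\{g>s\}-1\{g>s,\ f>t\}}{(s+t)^2}\,dt\,ds .$$
Both indicators are those of convex subsets of $\{g>s\}$. Applying (6.4) under the integral gives
$$\big|(\mathbb P_n-P)\{1_{S_j}\log(1+g/f)\}\big|\le4\alpha\,2^{1-j}\int_{\Omega_j}\log(1+2^jg)+2R_j\log(1+2^jM).$$

At a point of $S_k$ we have
$$\sum_{j\ge k}2^{1-j}\log(1+2^jg)\le C2^{-k}\{1+\log(1+2^kg)\}\le C(f+g).$$
So the first terms sum over $j$ to at most $C\alpha$. Take $g=\hat f_n$ and use (2.1) and Step 2. On $E$,
$$H^2(\hat f_n,f)\le C\alpha+C\sum_j(j+J)R_j .$$
Off $E$ we have $H^2\le2$. Taking expectations and using (6.5) completes the proof. ∎

## 7. Appendix: technical lemmas

The proof of Proposition 4.1 uses the following result.

**Theorem 7.1** (Naszódi, Nazarov and Ryabogin [16]). *If $L\subset\mathbb R^d$ is a convex body with centroid $0$ and $0<\delta<1/2$, there is a polytope $\Pi$ with at most $C^d\delta^{-m}$ vertices such that $(1-\delta)L\subset\Pi\subset L$.*

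Rounding the vertices to a grid would cost a factor $\log(1/\delta)$. As in classical entropy arguments [3], we avoid it by describing each scale relative to the previous one. Related coverings with constants $C^d$ are constructed in [1]. Below, $h_K$ and $r_K$ are the support and radial functions of $K$ on the unit sphere.

**Proof of Proposition 4.1.** By John's theorem we may assume $B\subset\Omega\subset dB$. Let $K$ be the closure of a convex subset of $\Omega$. The subset contains $\operatorname{int}K$, so it suffices to work with $K$.

**Step 1: thin sets.** Put $\tau=\theta(2d)^{-2d-2}$. If $K$ has width less than $\tau$ in some direction, it lies in one of $(Cd/\tau)^{d+1}$ fixed slabs of width $4\tau$. Each slab meets $\Omega$ in volume at most $4\tau(2d)^{d-1}\le\theta|\Omega|$. These are the brackets of kind (a).

**Step 2: normalization.** Otherwise let $g$ be the centroid of $K$. The standard inclusion $g-K\subset d(K-g)$ shows that $K$ contains the ball of radius $\tau/(d+1)$ about $g$. John's theorem for $(K-g)\cap(g-K)$ gives a linear map $A$ with
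$$B\subset A(K-g)\subset d^{3/2}B.$$
Both $\|A\|$ and $\|A^{-1}\|$ are at most $(d/\tau)^C$.

Round the entries of $4A$ and $g$ to a grid of mesh $(\tau/d)^C$. We obtain $A'$ and $z$ with $\|A'A^{-1}-4I\|\le1$ and $|A'(g-z)|\le1/2$. There are at most $\exp\{Cd^2\log(d/\tau)\}$ such pairs, which is within the claimed bound.

Fix the pair and replace $K$ by $A'(K-z)$. Now $B\subset K\subset\rho B$ with $\rho=6d^2$, and the centroid of $K$ has norm at most $1/2$.

Put $\eta=1/(8d\rho)$ and $L=K+\eta B$. Then $L\subset(1+\eta)K$, so $|L\setminus K|\le d\eta|L|$. It follows that the centroid of $L$ has norm at most $1$. Also $B\subset L\subset2\rho B$, so $h_L\ge1$.

**Step 3: vertices on fixed rays.** Let $\beta\le1/32$. Apply Theorem 7.1 to $L$ about its centroid, and push the vertices radially to $\partial L$. We obtain at most $N=\lceil C^d\beta^{-m}\rceil$ points of $\partial L$ with the following property: for each unit vector $u$, one of them, $x$, satisfies
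$$\langle x,u\rangle\ge(1-2\beta)h_L(u).$$

There is a unit vector $\nu$ such that $L$ contains the ball of radius $\eta$ centered at $x-\eta\nu$. This implies
$$|u-\nu|^2\le\frac{4\beta h_L(u)}\eta,\qquad\langle x'-x,\nu\rangle\ge-\frac{|x'-x|^2}{2\eta}\quad\text{for all }x'\in\partial L .$$
Hence any $x'\in\partial L$ with $|x'-x|\le\sqrt{\beta\eta}$ satisfies
$$\langle x'-x,u\rangle\ge-\beta/2-2\beta\sqrt{h_L(u)}\ge-3\beta h_L(u).$$

The map $v\mapsto r_L(v)v$ is $5\rho^2$-Lipschitz on the sphere. Fix a net $\mathcal U_\beta$ of the sphere with mesh $\sqrt{\beta\eta}/(5\rho^2)$ and at most $d^{Cd}\beta^{-m}$ points. Replace each of the points above by the boundary point of $L$ on the nearest ray of the net. This gives a set $\mathcal V\subset\mathcal U_\beta$ with at most $N$ elements and
$$(1-5\beta)L\subset\operatorname{conv}\{r_L(v)v:\ v\in\mathcal V\}.\tag{7.1}$$
The ratio $\#\mathcal U_\beta/N$ is at most $d^{Cd}$, whatever the value of $\beta$. So there are at most $\exp(CNd\log d)$ possible sets $\mathcal V$.

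**Step 4: passing from scale to scale.** The *code* of $K$ at scale $\beta$ consists of $\mathcal V$ and the integers $\lfloor\beta^{-1}\log r_L(v)\rfloor$, $v\in\mathcal V$. If $K$ and $K'$ have the same code, then (7.1) gives
$$|\log r_L-\log r_{L'}|\le7\beta\quad\text{on the whole sphere.}\tag{7.2}$$

Use the scales $\beta_k=2^{-k}$ for $k\ge5$. At the first scale each integer has at most $C\log d$ possible values. At each later scale, once the previous code is given, (7.2) leaves at most $16$ values for each integer. Scale $k$ therefore multiplies the number of codes by at most $\exp(C^d\beta_k^{-m})$. Summing a geometric series, the codes up to scale $k$ define at most $\exp(C^d\beta_k^{-m})$ classes.

Since $h_K=h_L-\eta$ and $h_L\le2h_K$, (7.2) gives $K\subset(1+16\beta_k)K'$ for any $K,K'$ in one class. Stop at the first $k\ge5$ with $(1+16\beta_k)^2\le1+\delta$, so that $\beta_k\ge c\delta$.

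Fix a representative $K'$ of each class and put $Q=K'/(1+16\beta_k)$. Then $Q\subset K\subset(1+\delta)Q$ throughout the class. Undoing the normalization gives the brackets of kind (b). ∎

The next lemma is a standard chaining bound; compare [9, 15].

**Lemma 7.1.** *Let $d\ge4$. Let $\mathcal A$ be a class of sets that contains $\emptyset$, each of probability at most $a$. Let $A>0$ and $\epsilon_0=A^{1-\gamma}n^{-\gamma}$. Suppose that*
$$\log N_{[\,]}(\epsilon,\mathcal A,P)\le(A/\epsilon)^m\qquad\text{for }\epsilon_0\le\epsilon\le\max(a,\epsilon_0).$$
*Then $\mathbb E\sup_{K\in\mathcal A}|(\mathbb P_n-P)K|\le C\epsilon_0$.*

*Proof.* Put $\epsilon_k=2^k\epsilon_0$, and let $\ell$ be the last index with $\epsilon_\ell\le\max(a,\epsilon_0)$. Note that $(A/\epsilon_k)^m=2^{-km}n\epsilon_0$.

For $K\in\mathcal A$, let $U_k$ be its upper bracket at accuracy $\epsilon_k$, and put $U_{\ell+1}=\emptyset$. Then
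$$(\mathbb P_n-P)K\le\epsilon_0+\sum_{k=0}^\ell(\mathbb P_n-P)(1_{U_k}-1_{U_{k+1}}).$$
The $k$th function is bounded by one and has second moment at most $3\epsilon_k$. It ranges over at most $\exp(2^{1-km}n\epsilon_0)$ possibilities.

By the maximal form of Bernstein's inequality [2, Corollary 2.6], the $k$th term has expected maximum at most $C\epsilon_0(2^{-k(m-1)/2}+2^{-km})$. These bounds sum to $C\epsilon_0$ because $m\ge3/2$. Lower brackets handle $P-\mathbb P_n$ in the same way. Both one-sided suprema are nonnegative, so adding them proves the lemma. ∎

The last lemma combines the shell argument of Schmidt [17] with the covering of a convex hull by balls used by Elekes [8].

**Lemma 7.2.** *Suppose that $P$ has density at most $b^d$, with $b\ge1$. Let*
$$S=\{r^2-t<|x|^2\le r^2\},\qquad r\ge\sqrt d/b,\qquad0<t\le\min\{r^2,\ c_bd\,n^{-\gamma}\},$$
*where $c_b>0$ is a small constant depending only on $b$. Then $D_n^*(P)\ge P(S)/4$. If $P(rB)=1$, the convex hull of an i.i.d. sample misses an expected mass of at least $3P(S)/4$.*

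*Proof.* For $y\in S$ put $V(y)=\{x\in S:\langle x,y\rangle\ge|x|^2\}$. Every $x\in V(y)$ satisfies
$$|x-y|^2\le t,\qquad r-t/r\le\langle x,y/|y|\rangle\le r.$$
The unit ball of $\mathbb R^{d-1}$ has volume at most $(C/d)^m$. Therefore
$$P(V(y))\le b^d\,\frac tr\Big(\frac{Ct}d\Big)^m\le\Big(\frac{C_bt}d\Big)^{m+1}\le\frac1{4n}.$$

Given $n$ points, let $K_0=\sqrt{r^2-t}\,B$. Let $K$ be the convex hull of $K_0$ and those points that lie in $S$.

If $x\in K\cap S$, then $\langle x,\cdot\rangle<|x|^2$ on $K_0$. So $x\in V(y)$ for one of the points $y\in S$. Hence
$$P(K\cap S)\le\mathbb P_n(S)/4.\tag{7.3}$$

If $\mathbb P_n(S)\ge2P(S)$, then one of $rB$ and $K_0$ has error at least $P(S)/2$. Otherwise (7.3) gives $P(rB)-P(K)\ge P(S)/2$, while $\mathbb P_n(rB)=\mathbb P_n(K)$. So one of $rB$ and $K$ has error at least $P(S)/4$.

If $P(rB)=1$, the convex hull of the sample lies in $K$. The last assertion follows by taking expectations in (7.3). ∎
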